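# When are delays harmless for the permanence of Lotka–Volterra systems?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider $n$-species Lotka–Volterra systems with arbitrary finite or infinite delays, and with growth rates that have a prescribed mean. For any fixed delays, we prove that a competitive system is permanent for all such growth rates if and only if an associated Skorokhod problem is stable. This problem involves only the mean growth rates and the interaction matrix. For interactions of any sign, the same condition characterizes the persistence of bounded solutions. We then determine in which dimensions delays can alter the permanence of an individual system. For at most three species and generic coefficients they cannot, provided that the system remains dissipative. For four or more species, a single delay destroys permanence on one open set of autonomous competitive systems, and creates it on another.

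*Keywords*: infinite delay, permanence, harmless delay, Lotka–Volterra system, Skorokhod problem.

## 1. Introduction

We study the permanence of the Lotka–Volterra system with infinite delay
$$
x_i'(t)=x_i(t)\Big(b_i(t)-\sum_{j=1}^n\int_{[0,\infty)}x_j(t-s)\,d\mu_{ij}(s)\Big),\qquad i=1,\dots,n. \tag{1.1}
$$
The $\mu_{ij}$ are finite measures, so instantaneous terms, discrete delays and distributed delays are all included. The vector $b(t)$ of growth rates has a mean $r$. If $A=[a_{ij}]$ is the matrix of total masses of the $\mu_{ij}$, the corresponding autonomous system without delays is
$$
x_i'=x_i\,(r-Ax)_i,\qquad i=1,\dots,n. \tag{1.2}
$$
Delays are called *harmless* when they do not change the permanence of the system.

For cooperative equations with infinite delay, Faria [6] gave sufficient conditions for permanence that cover all bounded positive initial data. Her method uses monotonicity, and reaches non-cooperative systems only by comparison. Wang and Ma [18] and Lu and Takeuchi [15] showed that delays are harmless for two-species predator–prey and competitive systems, respectively. Chen, Lu and Wang [4] showed that a delay may destroy permanence by producing unbounded solutions. This leaves the question whether delays can alter coexistence when boundedness is not at stake, as in any competitive system.

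The known criteria for many species suggest that they cannot. Jansen's condition [14] for (1.2) involves only $r$ and $A$. Hou [13] extended it to finite delays and periodic growth rates, and asked whether a uniform mean could replace periodicity. Conditions on $r$ and $A$ also govern the stronger property that all subsystems are permanent [1,13,16]. For further sufficient conditions see [3] in the case of infinite delay, and [7,10] for ordinary differential equations. To our knowledge, there was neither an exact criterion in terms of $(r,A)$, nor an example in which delays change the permanence of a competitive system.

Section 2 introduces the main tool, a reflection problem in the orthant that describes $-\log x(t)$ on large scales. In Section 3 we prove that its stability is necessary and sufficient for the bounded solutions of (1.1) to persist for every $b$ with mean $r$ (Theorem 3.1). The measures are arbitrary and need no finite moment. Thus delays are harmless in every dimension if permanence is required in all environments with a given mean. As consequences, the criteria of Jansen and of Hofbauer and Schreiber [10] extend to (1.1). The first of these answers Hou's question for the permanence of Lotka–Volterra systems.

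Sections 4 and 5 treat a fixed environment, where the answer depends on the dimension. For $n\le3$ and generic coefficients, a dissipative system (1.1) is permanent exactly when (1.2) is (Theorem 4.1). For every $n\ge4$ both implications fail, on open sets of autonomous competitive systems with a single delayed term (Corollary 5.1).

The rescaling method is borrowed from the stability theory of reflected diffusions and queueing networks; see Dupuis and Williams [5] and Stolyar [17]. Related limits connect time averages of replicator equations with best reply dynamics [8,12].

## 2. Preliminaries: realizations, paths and notation

We use the maximum norm in $\mathbb R^n$, and denote the coordinate vectors by $e_i$. Inequalities, minima and logarithms of vectors are taken componentwise. The sum in (1.1) is written $(\mu*x)_i(t)$. We call (1.1) a *realization* of the pair $(r,A)$ if:

**(A1)** each $\mu_{ij}$ is a finite signed Borel measure on $[0,\infty)$ with total mass $a_{ij}$;

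**(A2)** $b:[0,\infty)\to\mathbb R^n$ is bounded and continuous and has *mean* $r$, that is, $T^{-1}\int_t^{t+T}b\to r$ as $T\to\infty$, uniformly in $t\ge0$.

As in [6], initial conditions belong to the set $BC_0$ of bounded, continuous, positive functions on $(-\infty,0]$. A contraction argument in the supremum norm gives a unique maximal solution, which is positive.

**Definition 2.1.** A solution is *persistent* if it is global and $\liminf_{t\to\infty}x_i(t)>0$ for all $i$. The system is *persistent* if all its solutions are. It is *permanent* if there are $m,M>0$ such that every solution is global and eventually lies in $[m,M]^n$. It is *dissipative* if solutions are global, uniformly bounded initial data give uniformly bounded solutions, and there is $M$ with $\limsup_{t\to\infty}|x(t)|<M$ for every solution.

The system is *competitive* if all $\mu_{ij}\ge0$ and all $a_{ii}>0$. Such a system is dissipative, by a standard estimate. Take $R>\sup|b|$ and $\ell$ with $c=\mu_{ii}([0,\ell])>0$. Then $x_i'\le Rx_i$, and hence $x_i'\le x_i(R-ce^{-R\ell}x_i)$ for $t\ge\ell$.

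Put $g(y)=r-Ay$. An *equilibrium* is a vector $y\ge0$ with $y_ig_i(y)=0$ for all $i$. It is a *boundary* equilibrium if some $y_i=0$, and it is *saturated* if $g(y)\le0$. The pair $(r,A)$ is *nondegenerate* if all principal minors of $A$ are nonzero, and $g_i(y)\neq0$ whenever $y$ is an equilibrium with $y_i=0$. In that case each support carries at most one equilibrium.

**Definition 2.2.** A *path* of $(r,A)$ is a pair of Lipschitz functions $Z,Y:[0,\infty)\to\mathbb R^n_+$ such that $Y(0)=0$, $Y$ is nondecreasing, and
$$
Z(s)=Z(0)-sr+AY(s),\qquad Y_i\text{ is constant on each interval where }Z_i>0. \tag{2.1}
$$
The pair $(r,A)$ is *stable* if $Z(s)\to0$ as $s\to\infty$ for every path.

Problem (2.1) is the linear Skorokhod problem. Its solutions need not be unique. Write $y=Y'$. A Lipschitz function has zero derivative almost everywhere on its zero set. Therefore, almost everywhere,
$$
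Z'=-g(y),\qquad Z_i'\ne0\ \Longrightarrow\ Z_i>0\ \Longrightarrow\ y_i=0. \tag{2.2}
$$
So $y(s)$ is an equilibrium, and it is a boundary equilibrium when $Z(s)\ne0$. From now on, statements about $y$ and $Z'$ are meant almost everywhere.

We often use the following fact without comment. If a Lipschitz function $V$ satisfies $V'\le-c<0$ on $\{V>0\}$, then $V(s)\le0$ for all $s\ge \max\{V(0),0\}/c$.

The next lemma adapts an argument of Stolyar [17].

**Lemma 2.1.** *If $(r,A)$ is stable and $M>0$, there is $T$ such that $Z=0$ on $[T,\infty)$ for every path with $|y|\le M$ and $|Z(0)|\le1$.*

*Proof.* The paths with $|y|\le M$ are preserved by time shifts and by the scalings $(Z,Y)\mapsto\lambda^{-1}(Z,Y)(\lambda\,\cdot)$. Those with $|Z(0)|=1$ form a compact set for locally uniform convergence. Each of them enters $\{|Z|<1/2\}$, so all do so before a common time $T_0$. By iteration, a path with $|Z(0)|\le1$ vanishes at some $s_1\le2T_0$.

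If $Z(s_2)\ne0$ for some $s_2>s_1$, then $Z$ vanishes again at some $s_3>s_2$. Repeating the piece on $[s_1,s_3]$ gives a path that does not tend to zero, a contradiction. Hence $T=2T_0$ works. ∎

## 3. Main results

For a positive function $x$ we write $z=-\log x$. We start with three lemmas. They allow a small continuous perturbation $h$ of the growth rates, which will be needed in Section 5.

**Lemma 3.1.** *Fix a realization and $M>0$. There is a nondecreasing function $\omega$, with $\omega(T)=o(T)$ as $T\to\infty$, that has the following property. Let $x$ solve (1.1) with $b+h$ in place of $b$, and suppose that $|x|\le M$ and $|h|\le\varepsilon$ for large $t$. Then there is $t_0$ such that, for $t\ge s\ge t_0$,*
$$
|x(t)|\le M,\qquad\Big|z(t)-z(s)+(t-s)r-A\int_s^tx\Big|\le\omega(t-s)+\varepsilon(t-s). \tag{3.1}
$$
*If $|x|\le M$ on $\mathbb R$ and $|h|\le\varepsilon$ on $[0,\infty)$, one can take $t_0=0$.*

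*Proof.* Let $\kappa(u)=\sum_{i,j}|\mu_{ij}|((u,\infty))$, which decreases to zero. Let $\xi$ be measurable with $|\xi|\le M$ on $\mathbb R$. Translating $\xi$ by $u$ changes its integral over $[s,t]$ by at most $2M\min\{u,t-s\}$. By Fubini's theorem,
$$
\Big|\int_s^t(\mu*\xi-A\xi)\Big|\le2M\int_0^{t-s}\kappa. \tag{3.2}
$$
Define
$$
\omega(T)=\sup_{s\ge0,\ 0\le u\le T}\Big|\int_s^{s+u}(b-r)\Big|+\int_0^T\big(2M\kappa+\sqrt\kappa\,\big).
$$
Since $z'=-b-h+\mu*x$, the last assertion follows from (3.2) with $\xi=x$.

In general, let the two bounds hold on $[t_1,\infty)$. Put $\xi=x\mathbf 1_{[t_1,\infty)}$ and $K=\sup_{\mathbb R}|x|$. Choose $t_0\ge t_1$ with $K^2\kappa(t_0-t_1)\le1$. For $v\ge s\ge t_0$,
$$
|\mu*(x-\xi)(v)|\le K\kappa(v-t_1)\le\sqrt{\kappa(v-s)}.
$$
Together with (3.2), this gives (3.1). ∎

Note that $\omega$ does not depend on the initial function. With $M$ and $\omega$ fixed, we call a positive continuous function that satisfies (3.1) *$\varepsilon$-regular from $t_0$*.

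**Lemma 3.2.** *Let $x^k$ be $\varepsilon_k$-regular from $t_k$. Suppose that $\varepsilon_k\to0$, $\lambda_k\to\infty$, and $z^k(t_k)/\lambda_k$ is bounded. Then a subsequence of*
$$
Z^k(s)=\frac{z^k(t_k+\lambda_ks)}{\lambda_k},\qquad Y^k(s)=\frac1{\lambda_k}\int_{t_k}^{t_k+\lambda_ks}x^k
$$
*converges locally uniformly to a path with $|y|\le M$.*

*Proof.* The $Y^k$ are nondecreasing and $M$-Lipschitz. Along a subsequence, $Y^k$ and $Z^k(0)$ converge. By (3.1), $Z^k$ then converges locally uniformly and the limit satisfies the identity in (2.1). The bound $z_i^k\ge-\log M$ gives $Z\ge0$. On a compact interval where $Z_i>0$, the derivative $(Y_i^k)'=e^{-\lambda_kZ_i^k}$ tends uniformly to zero, so $Y_i$ is constant there. ∎

**Lemma 3.3.** *For each small $\varepsilon>0$, let $\mathcal X_\varepsilon$ be a set of functions $x$, each $\varepsilon$-regular from a specified time $t_0(x)$. Consider the limits in Lemma 3.2 with $x^k\in\mathcal X_{\varepsilon_k}$ and $t_k\ge t_0(x^k)$. Suppose there is $T>0$ such that $Z(T)=0$ for each such limit with $|Z(0)|\le1$. Then there are $\varepsilon,m>0$ such that $\liminf_{t\to\infty}x_i(t)\ge m$ for all $x\in\mathcal X_\varepsilon$ and all $i$.*

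*Proof.* There are $\varepsilon,\lambda_0>0$ such that, for $x\in\mathcal X_\varepsilon$, $t\ge t_0(x)$ and $\lambda\ge\lambda_0$,
$$
|z(t)|\le\lambda\quad\Longrightarrow\quad|z(t+T\lambda)|\le\lambda/2.
$$
Otherwise Lemma 3.2 would give a limit with $|Z(0)|\le1$ and $|Z(T)|\ge1/2$.

Start with $\lambda=2^j\lambda_0\ge|z(t_0(x))|$ and iterate. We reach a time $t_1$ with $|z(t_1)|\le\lambda_0$. The same bound then holds at every time $t_1+lT\lambda_0$, $l\in\mathbb N$. Between these times, (3.1) bounds $|z|$ by a constant independent of $x$. ∎

**Theorem 3.1.** *Fix any measures satisfying (A1). The following are equivalent.*

*(i) The pair $(r,A)$ is stable.*

*(ii) For every $b$ satisfying (A2) and every $M>0$, there is $m>0$ such that each global solution of (1.1) with $\limsup_{t\to\infty}|x(t)|<M$ satisfies $\liminf_{t\to\infty}x_i(t)\ge m$ for all $i$.*

*(iii) For every $b$ satisfying (A2), each bounded solution of (1.1) is persistent.*

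*Proof.* Lemmas 2.1 and 3.1–3.3 show that (i) implies (ii). Clearly (ii) implies (iii). Suppose now that some path $(Z,Y)$ does not tend to zero. We construct a bounded, non-persistent function $x$ that solves (1.1) for some $b$ with mean $r$.

*Step 1.* There are an unbounded Lipschitz function $\hat Z\ge0$ and a bounded measurable function $\hat y\ge0$ such that, almost everywhere,
$$
\hat Z_i\,\hat y_i=0,\qquad \hat Z'=-r+A\hat y+f, \tag{3.3}
$$
where $f$ is bounded and $f(t)\to0$.

If $Z$ is unbounded, take $(\hat Z,\hat y)=(Z,y)$. Otherwise put $\lambda(t)=\sqrt{1+t}$ and $\sigma=2(\lambda-1)$, and take
$$
\hat Z=\lambda\,(Z\circ\sigma),\qquad\hat y=y\circ\sigma.
$$
Since $\lambda\sigma'=1$, (3.3) holds with $f=\lambda'(Z\circ\sigma)$. The function $\hat Z$ is unbounded because $\limsup|Z|>0$.

*Step 2.* Let $\zeta(t)=\int_t^{t+1}\hat Z$. Then $\zeta\ge0$ is $C^1$, and both $\zeta'$ and $\zeta-\hat Z$ are bounded. With $\rho(t)=(1+t^2)^{-1}$, set
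$$
N_i(s)=\int_0^\infty\rho(t-s)e^{-\zeta_i(t)}\,dt.
$$
If $\hat Z_i(s)=0$, then $\zeta_i$ is bounded on $[s,s+1]$ by a constant independent of $s$. Hence $N_i\ge c>0$ on $\{\hat y_i>0\}$. For $t\ge0$ define
$$
w_i(t)=\rho(t)+\int_0^\infty\rho(t-s)\frac{\hat y_i(s)}{N_i(s)}\,ds,\qquad x_i(t)=e^{-\zeta_i(t)}w_i(t),
$$
and put $x(t)=x(0)$ for $t<0$. The function $w$ is bounded, so $x$ is bounded and positive. It is not persistent, because $\zeta$ is unbounded.

Since $|\rho'|\le\rho$, the derivative $(\log x)'$ is bounded and continuous on $[0,\infty)$. Thus $x$ solves (1.1) with the bounded continuous function
$$
b=(\log x)'+\mu*x.
$$

*Step 3.* It remains to find the mean of $b$. Let $I=[t,t+T]$. All estimates below are uniform in $t\ge0$.

For real $u,v$ we have $\rho(u+v)\le2(1+v^2)\rho(u)$. So the increment of $\log w_i$ over $I$ is $O(\log(2+T))$, and (3.3) gives
$$
\int_I(\log x)'=Tr-A\int_I\hat y+o(T). \tag{3.4}
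$$
The kernel $\rho(u-s)e^{-\zeta_i(u)}/N_i(s)$ has integral one in $u\ge0$. It is at most $\rho(u-s)/c$ when $\hat y_i(s)>0$. Counting the mass that this kernel moves into and out of $I$, we obtain
$$
\Big|\int_I(x_i-\hat y_i)\Big|\le\pi+C\int_I\int_{\mathbb R\setminus I}\rho(u-s)\,du\,ds=O(\log(2+T)).
$$
By (3.2), $\int_I\mu*x=A\int_I\hat y+o(T)$. Adding (3.4) yields $\int_Ib=Tr+o(T)$. So $b$ satisfies (A2), and (iii) fails. ∎

**Corollary 3.1.** *If $(r,A)$ is stable, every dissipative realization is permanent. For any fixed competitive measures, (1.1) is permanent for all $b$ with mean $r$ if and only if $(r,A)$ is stable.*

We now deduce the extensions to (1.1) of the criteria in [14] and [10]. The *invasion graph* of [10] has the boundary equilibria as vertices. For distinct equilibria $u,v$ with supports $S,S'$, there is an edge $u\to v$ if $g_i(u)>0$ for $i\in S'\setminus S$ and $g_i(v)<0$ for $i\in S\setminus S'$.

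**Corollary 3.2.** *The pair $(r,A)$ is stable, and so every dissipative realization is permanent, under either of the following conditions:*

**(J)** *there is $p>0$ with $p\cdot g(y)>0$ at every boundary equilibrium $y$;*

**(G)** *the pair is nondegenerate, its invasion graph is acyclic, and no boundary equilibrium is saturated.*

*Proof.* Fix a path. On $\{Z\neq0\}$, the values of $y$ lie in a compact set of boundary equilibria. Under (J), therefore, $(p\cdot Z)'\le-c<0$ on this set, and $Z$ eventually vanishes.

Assume (G), and let $N$ be the number of boundary equilibria. Suppose that $Y$ is locally piecewise linear on an interval where $Z\ne0$. At a corner, $Z$ vanishes on the supports of both adjacent slopes. Since $Z\ge0$ and the pair is nondegenerate, there is an edge from the first slope to the second. By acyclicity, the interval contains at most $N$ pieces.

We claim that $Y$ is piecewise linear near each $s_0$ with $Z(s_0)\ne0$. We use induction on the size of $F=\{i:Z_i(s_0)=0\}$, the case $F=\emptyset$ being trivial. Take an interval $I$ around $s_0$ on which the coordinates outside $F$ are positive. By induction, each component of $I\cap\{Z_F\ne0\}$ has at most $N$ pieces.

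Suppose that $Z_F$ vanishes at both ends of such a component. The mean $\bar y$ of $y$ over it is supported in $F$ and satisfies $g_F(\bar y)=0$. By nondegeneracy, $\bar y$ is a boundary equilibrium with support $F$. As $Z_F\ge0$, there are edges from $\bar y$ to the first slope and from the last slope to $\bar y$. This gives a cycle, which is impossible. Hence $I\cap\{Z_F=0\}$ is connected. On it $y_F=A_{FF}^{-1}r_F$, and the claim follows.

Each component of $\{Z\ne0\}$ thus has finitely many pieces. If it were unbounded, its last slope would be saturated. If it began at a zero of $Z$, its first slope would be saturated. So $\{Z\ne0\}$ is empty or a bounded initial interval. ∎

**Remark 3.1.** Suppose that the quadratic form of $DA$ is positive definite for some positive diagonal matrix $D$, as happens for nonsingular M-matrices. If $y^*=A^{-1}r>0$, every equilibrium $y$ satisfies
$$
Dy^*\cdot g(y)=(y^*-y)\cdot DA(y^*-y), \tag{3.5}
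$$
so (J) holds. Conversely, averaging a bounded persistent solution gives $A^{-1}r>0$. Thus a dissipative realization is permanent exactly when $A^{-1}r>0$. For cooperative systems without dispersal, the persistence criterion in [6, Theorem 5.2] requires $\inf b_i>0$ for all $i$.

## 4. Harmless delays for at most three species

In this section $n\le3$. Write $E_j=(r_j/a_{jj})e_j$. We assume:

**(H1)** for each $x\ge0$ with $x\ne0$, there is $i$ such that $x_i(Ax)_i>0$;

**(H2)** $(r,A)$ is nondegenerate and, if $n=3$,
$$g_2(E_1)g_3(E_2)g_1(E_3)+g_3(E_1)g_1(E_2)g_2(E_3)\ne0.$$

Condition (H1) is the classical condition for (1.2) to be dissipative for every $r$ [11, Section 15.2]. It implies $a_{ii}>0$ and allows interactions of both signs. Condition (H2) holds outside a proper algebraic set.

We first need a criterion for non-persistence in an arbitrary dissipative realization.

**Lemma 4.1.** *Let $V:\mathbb R^n\to\mathbb R$ be Lipschitz and positively homogeneous of degree one, with $V(z^0)>0$ for some $z^0\ge0$. Suppose there is $c>0$ such that $(V\circ Z)'\ge c$ on $\{V(Z)>0\}$ for every path. Then no dissipative realization is persistent.*

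*Proof.* The solutions with constant initial data $e^{-\lambda z^0}$, $\lambda>0$, have a common bound $M$ on $\mathbb R$. They are therefore $0$-regular from time $0$. Let $C$ bound $|Z'|$ for all paths with $|y|\le M$. Choose $\delta>0$ with $\delta|z^0|\le V(z^0)$ and $\delta(C+1)\le c/2$.

Arguing by contradiction with Lemma 3.2, we find $\lambda_0$ with the following property. If one of these solutions has $L=|z(t)|\ge\lambda_0$ and $V(z(t))\ge\delta L$, then
$$
V(z(t+L))\ge V(z(t))+cL/2,\qquad|z(t+L)|\le(C+2)L.
$$
These inequalities give $V(z)\ge\delta|z|$ at time $t+L$ as well. Take the solution with $V(z(0))\ge\lambda_0\operatorname{Lip}V$. Then $|z|\ge\lambda_0$ at every step, so the argument can be repeated indefinitely. Hence $z$ is unbounded. Since $z$ is bounded below, the solution is not persistent. ∎

For three-species systems without delays see [11], and for a parallel classification of reflected diffusions see [2].

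**Theorem 4.1.** *Let $n\le3$ and assume (H1) and (H2). If (J) holds, every dissipative realization is permanent. If (J) fails, no dissipative realization is persistent. In particular, a dissipative system (1.1) is permanent if and only if (1.2) is.*

*Proof.* By Corollary 3.2, it suffices to construct a function $V$ as in Lemma 4.1 when (J) fails.

*Case 1: some boundary equilibrium is saturated.* We use the index formula for saturated equilibria [9], whose proof is short here. With $\mathbf 1=(1,\dots,1)$, consider
$$
H_\theta(y)=\min\{y,\ (1-\theta)(Ay-r)+\theta(y+\mathbf 1)\},\qquad0\le\theta\le1.
$$
The zeros of these maps are uniformly bounded. Otherwise a normalized limit $x\ge0$ would satisfy $x_i((1-\theta)Ax+\theta x)_i=0$ for all $i$, contrary to (H1). Since $H_1$ is the identity, $H_0$ has degree one.

The zeros of $H_0$ are the saturated equilibria. A zero with support $S$ has index $\operatorname{sign}\det A_{SS}$, the empty determinant being one. At most one zero is interior. Hence some saturated boundary equilibrium $y^*$ has a support $S$ with $\det A_{SS}>0$.

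The matrix $A_{SS}$ has size at most two and positive principal minors. So the quadratic form of $DA_{SS}$ is positive definite for some positive diagonal $D$. Indeed, for $S=\{1,2\}$ take $D=\operatorname{diag}(|a_{21}|,|a_{12}|)$ if $a_{12}a_{21}\ne0$, and sufficiently unequal diagonal entries otherwise. Put $p=Dy^*_S$ and
$$
V(z)=\min_{k\notin S}\big(z_k-A_{kS}A_{SS}^{-1}z_S\big)-K\,p\cdot z_S.
$$
Choose $K>0$ so large that $V(z)\le\min_{k\notin S}z_k$ for $z\ge0$.

On $\{V(Z)>0\}$, the equilibrium $y$ is supported in $S$. The $k$th term of the minimum then has derivative $-g_k(y^*)>0$. Also $(p\cdot Z_S)'\le0$, by (3.5) for the subsystem $S$. Finally, $V(\sum_{k\notin S}e_k)=1$. So Lemma 4.1 applies.

*Case 2: no boundary equilibrium is saturated.* Since (J) fails, the minimax theorem gives a nontrivial nonnegative combination $\sum c_y\,g(y)\le0$ over the boundary equilibria. If $y$ lacks exactly one species, then $g(y)\ge0$ and $g(y)\neq0$. Dropping these terms leaves a nontrivial relation
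$$
c_0r+\sum_{j\in P}c_j\,g(E_j)\le0, \tag{4.1}
$$
where $c_0\ge0$, and $c_j,r_j>0$ for $j\in P$.

If $P=\emptyset$, which we may assume when $n\le2$, then the origin is saturated. If $P=\{j\}$, row $j$ gives $c_0=0$, so $E_j$ is saturated. Both are excluded.

Suppose $P=\{1,2\}$. The first two rows give $g_1(E_2)<0$ and $g_2(E_1)<0$. They also give $c_j\ge c_0\gamma_j$, where
$$
\gamma_1=r_2/|g_2(E_1)|,\qquad\gamma_2=r_1/|g_1(E_2)|.
$$
Since $g$ is affine, $u=(\gamma_1E_1+\gamma_2E_2)/(1+\gamma_1+\gamma_2)$ is an equilibrium. The left side of (4.1) equals
$$
c_0(1+\gamma_1+\gamma_2)\,g(u)+\sum_{j=1}^2(c_j-c_0\gamma_j)\,g(E_j).
$$
None of $u,E_1,E_2$ is saturated, so $g_3>0$ at all three. This contradicts the third row.

Hence $P=\{1,2,3\}$ and $r>0$. The matrix $[g_i(E_j)]$ has zero diagonal and nonzero entries elsewhere. Each row has a negative entry by (4.1), and each column has a positive entry. There are six off-diagonal entries, so each row and each column has exactly one of each sign. After relabelling, with indices modulo 3,
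$$
g_{j+1}(E_j)=\alpha_j>0,\qquad g_{j-1}(E_j)=-\beta_j<0.
$$
By Cramer's rule there is no equilibrium with exactly two species. Multiplying the inequalities $\alpha_{i-1}c_{i-1}\le\beta_{i+1}c_{i+1}$ from (4.1), and using (H2), gives $\theta^3:=\prod_j\alpha_j/\beta_j<1$. We can therefore choose $p>0$ with $p_{j+1}/p_{j-1}=\theta\beta_j/\alpha_j$. Then $p\cdot g(E_j)<0$ for all $j$. Set
$$
V(z)=p\cdot z-2(p\cdot r)\min_i(z_i/r_i),
$$
so that $V(e_1)>0$.

Where all coordinates of $Z$ are positive, $Z'=-r$ and $(V\circ Z)'=p\cdot r>0$. Where $Z\neq0$ has a zero coordinate, the minimum has derivative zero. There some $g_i(y)$ vanishes, so $y\neq0$. Hence $y=E_j$ for some $j$, and $(V\circ Z)'=-p\cdot g(E_j)>0$. Lemma 4.1 applies again. ∎

## 5. Application to competition among four or more species

### 5.1. A model in which delays matter

Let $\beta=10^4$ and $0<d\le1$, and let $\eta,\nu$ be probability measures on $[0,\infty)$. Consider the autonomous competitive system
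$$
\begin{aligned}
x_1'&=x_1\big(1-x_1-\tfrac12x_2-10\,\eta*x_3\big),\\
x_2'&=d\,x_2\big(1-x_2-\beta\,\nu*x_3\big),\\
x_3'&=x_3\big(1-\tfrac32x_1-x_3-2x_4\big),\\
x_4'&=x_4\big(1-\tfrac54x_2-x_4\big).
\end{aligned}\tag{5.1}
$$
When species 3 invades the equilibrium $(\frac12,1,0,0)$, two outcomes are possible. If species 2 declines first, species 1 is released and holds the invader in check. If species 1 declines first, the invader takes over, and the solution follows an attracting cycle on the boundary. The delays decide which outcome occurs.

For $n>4$, append the equations $x_i'=x_i(1-x_i)$, $4<i\le n$. By a *nearby system* we mean one obtained by a sufficiently small change of all the $r_i$ and $a_{ij}$, keeping $a_{ij}\ge0$. Its entries $(1,3)$ and $(2,3)$ keep the kernels $\eta$ and $\nu$, and all other terms are instantaneous. We write $\delta_\sigma$ for the unit mass at $\sigma$.

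**Theorem 5.1.** *For every $n\ge4$, the following statements hold for (5.1) and all nearby systems.*

*(i) Let $\nu=\delta_0$. Suppose that either $d=1$ and $\eta=\delta_0$, or $\eta$ has density $\tau^{-1}e^{-s/\tau}$ with $\tau\ge2/d$. Then the system is permanent.*

*(ii) Let $\eta=\delta_0$, and suppose that*
$$
d\,\beta\int_{[0,\infty)}e^{-s/20}\,\nu(ds)\le\frac1{25}. \tag{5.2}
$$
*Then $\min_ix_i(t)\to0$ for a set of initial data with nonempty interior in the supremum norm.*

**Corollary 5.1.** *For every $n\ge4$, there are nonempty open sets $\mathcal U,\mathcal V$ of pairs $(r,A)$ with positive entries such that:*

*(i) on $\mathcal U$, system (1.2) is permanent, but it is not persistent after one off-diagonal term is given a discrete delay;*

*(ii) on $\mathcal V$, system (1.2) is not persistent, but it is permanent after one off-diagonal term is given an exponentially distributed delay.*

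*Proof.* For (i), take $d=1$ and $\eta=\delta_0$, and compare $\nu=\delta_0$ with $\nu=\delta_{250}$. Here $10^4e^{-12.5}<1/25$. For (ii), take $d=10^{-6}$ and $\nu=\delta_0$, and compare $\eta=\delta_0$ with the exponential kernel of mean $2\cdot10^6$. In both cases, pass to nearby pairs with positive entries. ∎

We now prepare the proof of Theorem 5.1. Put $M=1.02$. A nearby system satisfies $x_i'\le x_i(r_i-a_{ii}x_i)$. Hence $|x|\le M$ eventually, and at all times if the initial function is bounded by one. The species $i>4$ eventually satisfy $x_i'\ge x_i(\frac12-2x_i)$, so they persist uniformly.

The first four components solve (5.1) with a term $h_i(t)$ added inside each bracket. Given $\varepsilon\le0.01$, a small enough neighbourhood ensures that $|h|\le\varepsilon$ eventually, and at all times for initial data bounded by one. It therefore suffices to study this perturbed four-species system, to which Lemma 3.1 applies.

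In this section we replace $z_2,Z_2$ by $z_2/d,Z_2/d$. This only changes the norm in Lemmas 3.2 and 3.3. The paths satisfy
$$
\begin{aligned}
Z_1'&=-1+y_1+\tfrac12y_2+10y_3,&\qquad Z_2'&=-1+y_2+\beta y_3,\\
Z_3'&=-1+\tfrac32y_1+y_3+2y_4,& Z_4'&=-1+\tfrac54y_2+y_4.
\end{aligned}\tag{5.3}
$$
On $\{Z_1=Z_2=0\}$ we have $y_2=1-\beta y_3$ and $y_1=\frac12+(\frac\beta2-10)y_3$. By (2.2), one of two alternatives holds there.

**(a)** $y_3=0$. Then $Z_4'\ge\frac14$, so $y=(\frac12,1,0,0)$ and $Z'=(0,0,-\frac14,\frac14)$.

**(b)** $y_3>0$. Then $Z_3=Z_3'=0$. If also $Z_4>0$, then $y_4=0$ and $y_3=1/(3\beta-56)$, so $y_2<\frac23$ and $Z_4'<-\frac16$.

### 5.2. Proof of permanence

Assume the hypotheses of Theorem 5.1(i), and put $q=\eta*x_3$. Then $\tau q'=x_3-q$, where $\tau=0$ in the undelayed case. We consider only times so late that (3.1) holds, $|h|\le\varepsilon$ and $q\le2$.

**Claim 1.** *If $x_1\ge\frac14$ and $x_3+q\le1/\beta$ at some such time, then $x_1\ge\frac14$ and $q<0.01$ at all later times.*

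While $q\le0.01$ we have $x_1'\ge x_1(0.38-x_1)$, so $x_1\ge\frac14$. The function $w=x_3x_1^{-3/2}$ then satisfies $x_3/2\le w\le8x_3$, and
$$
w'\le w\big(-\tfrac12+\tfrac34x_2+15q+\tfrac52\varepsilon\big)\le-\tfrac14w+6x_2x_3.
$$
Also $x_2'/d\le\frac13-\beta x_2x_3$. Hence $\Phi=w+6x_2/(d\beta)$ satisfies
$$
\Phi'\le-\frac w4+\frac2\beta,\qquad0\le\Phi-w\le\frac7{d\beta}.
$$
The bound $\Phi\le15/(d\beta)$ holds initially, and these inequalities preserve it. In the undelayed case with $d=1$, it gives $q=x_3\le30/\beta<0.01$.

In the delayed case, put $\Psi=\tau q+8\Phi$. Then
$$
\Psi'\le-q+\frac{16}\beta\le-\frac1\tau\Big(\Psi-\frac{120}{d\beta}\Big)+\frac{16}\beta.
$$
So the initial bound $\Psi\le(16\tau+120/d)/\beta$ is preserved. Since $d\tau\ge2$, we get $q\le76/\beta<0.01$. In both cases $q$ cannot reach $0.01$, which proves the claim.

We divide the solutions into two families, according to whether Claim 1 ever applies, and verify the hypothesis of Lemma 3.3 for each. The integrals of $q$ and $x_3$ over any interval differ by at most $2\tau$, so they have the same rescaled limit. Below, "eventually" means after a time bounded uniformly over the limit paths with $|Z(0)|\le1$. Such bounds can be combined, because $|Z'|$ is uniformly bounded.

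*First family.* Take $t_0(x)$ to be a time at which Claim 1 applies. Every limit path has $Z_1\equiv0$ and $y_3\le0.01$.

On $\{Z_2>0\}$ we have $y_2=0$ and $y_1=1-10y_3\ge0.9$. Thus $Z_3'>0$, $y_3=0$ and $Z_2'=-1$. So $Z_2$ eventually vanishes. Alternative (a) then holds on $\{Z_3>0\}$, so $Z_3$ eventually vanishes. After that only (b) is possible, and $Z_4$ eventually vanishes too.

*Second family.* At all late times, either $x_1<\frac14$ or $\beta(x_3+q)>1$. In both cases $x_1\le\frac14+\beta(x_3+q)$. Every limit path therefore has $y_1\le\frac14+2\beta y_3$, which excludes (a).

On $\{Z_1>Z_2/2\}$ we have $y_1=0$, and (5.3) gives $(Z_1-Z_2/2)'\le-\frac12$. So eventually $Z_1\le Z_2/2$. From then on, consider the set $\{Z_4>0\}$. If $y_2=0$, then $Z_4'=-1$. If $y_2>0$, then $Z_1=Z_2=0$, and (b) gives $Z_4'<-\frac16$. Hence $Z_4$ eventually vanishes.

After that, on $\{Z_2>0\}$ we obtain successively $y_2=0$, $y_4=1$, $Z_3'\ge1$, $y_3=0$ and $Z_2'=-1$. So eventually $Z_1=Z_2=0$, and (b) gives $Z_3=0$.

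Lemma 3.3 now gives a uniform positive lower bound for both families when $\varepsilon$ is small. This proves Theorem 5.1(i). ∎

### 5.3. Proof of the loss of persistence

Assume the hypotheses of Theorem 5.1(ii). We consider solutions with $|x|\le M$ on $\mathbb R$ and $|h|\le\varepsilon$ on $[0,\infty)$. They are $\varepsilon$-regular from $0$. Call $t\ge0$ a *$\lambda$-time* if $|z(t)/\lambda-e_3|\le\frac16$.

**Claim 2.** *There are $\varepsilon,\lambda_0>0$ such that each $\lambda$-time $t$ with $\lambda\ge\lambda_0$ is followed by a $\lambda'$-time $t'$ with $\lambda'\ge2\lambda$, and $|z|\ge\lambda/7$ on $[t,t']$.*

Suppose not, and take counterexamples $x^k,t_k,\lambda_k$ with $\varepsilon_k\to0$ and $\lambda_k\to\infty$. By Lemma 3.2, we may assume that their rescalings converge to a path with $|Z(0)-e_3|\le\frac16$. We reach a contradiction if we find $s_3>0$ and $\Lambda\geq2$ with
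$$
Z(s_3)=\Lambda e_3,\qquad Z_2+Z_3+Z_4\ge\tfrac12\ \text{ on }[0,s_3]. \tag{5.4}
$$
Write $t(s)=t_k+\lambda_ks$. We omit the index $k$, which is always taken large.

*Step 1.* Since $Z_3'\ge-1$, we have $Z_3\ge\frac12$ on $[0,\frac13]$. While $Z_3>0$, we have $y_3=0$ and $y_2\le1$. Thus $Z_2'=-1$ on $\{Z_2>0\}$, and $Z_1'\le-\frac12$ on $\{Z_1>0\}$. It follows that $Z_1=Z_2=0$ from $s=\frac13$ until the first zero $s_1$ of $Z_3$. Alternative (a) holds on this interval, so
$$
s_1\ge\tfrac73,\qquad Z(s_1)=\gamma e_4\quad\text{with }\gamma\ge\tfrac12.
$$
Let $s_2\le\infty$ be the first zero of $Z_4$ after $s_1$. Then $Z_4>0$ on $(\frac13,s_2)$.

*Step 2.* We show that $y_3\ge0.1$ on $(s_1,s_2)$. This is where (5.2) is used. Fix $\bar s\in(s_1,s_2)$.

As $k\to\infty$, $x_4\to0$ uniformly on $[t(1),t(\bar s)]$, and $x_3\to0$ uniformly on $[t(0),t(2)]$. Hence $\nu*x_3\to0$ uniformly on $[t(\frac12),t(2)]$. On this last interval $z_1$ and $z_2$ are $o(\lambda_k)$. Comparison with logistic equations gives first $x_2\to1$ uniformly on $[t(\frac34),t(2)]$, and then $x_1\to\frac12$ uniformly on $[t(1),t(2)]$.

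Let $t^*$ be the first time in $[t(1),t(\bar s)]$ at which $x_2=0.9$ or $x_3=0.1$. If there is none, put $t^*=t(\bar s)$. Then $t^*>t(2)$. On $[t(1),t^*]$ the first equation gives $x_1\le0.56$, and the third gives $x_3'/x_3\ge0.06-o(1)\ge1/20$. Consequently,
$$
x_3(t)\le0.1\,e^{-(t^*-t)/20}\qquad\text{on }[t(1),t^*]. \tag{5.5}
$$
Since $Z_3(s_1)=0$, this forces $t^*\le t(s_1)+o(\lambda_k)<t(\bar s)$.

For $t\in[t(2),t^*]$, delays longer than $\lambda_k$ contribute at most $M\nu((\lambda_k,\infty))=o(1)$ to $\nu*x_3(t)$. The remaining delays are controlled by (5.5). Using (5.2), we obtain
$$
(\log x_2)'\ge d\,(0.99-x_2)-\tfrac1{250}e^{-(t^*-t)/20}.
$$
Integrating from the last time in $[t(2),t^*]$ at which $x_2\ge0.99$ gives $x_2(t^*)\ge0.99e^{-0.08}>0.9$. Therefore $x_3(t^*)=0.1$.

The solution cannot leave the region $\{x_1\le0.56,\ x_3\ge0.1\}$ during $[t^*,t(\bar s)]$. Indeed, $x_1'<0$ on the side $x_1=0.56$, and $x_3'>0$ on the side $x_3=0.1$. Passing to the limit gives $y_3\ge0.1$ on $(s_1,\bar s)$, as required.

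*Step 3.* On $(s_1,s_2)$, (5.3) now gives $Z_2'>0$ and $Z_1'\ge y_1$. By (2.2), $y_1=y_2=y_4=0$ and $Z_3'=0$. Thus $y=e_3$ and $Z'=(9,\beta-1,0,-1)$. Hence
$$
s_2=s_1+\gamma,\qquad Z(s_2)=(9\gamma,(\beta-1)\gamma,0,0).
$$
After $s_2$, and while $Z_2>0$, we have $y_2=0$. So $Z_4$ stays zero, $y_4=1$, $Z_3'\ge1$ and $y_3=0$. It follows that $Z_2'=-1$, and that $Z_1'=-1$ on $\{Z_1>0\}$. At $s_3=s_2+(\beta-1)\gamma$ we get $Z(s_3)=\Lambda e_3$ with $\Lambda\ge(\beta-1)/2$.

The sum $Z_2+Z_3+Z_4$ is at least $\frac12$ on $[0,\frac13]$ and is nondecreasing on $[\frac13,s_3]$. This proves (5.4), and hence Claim 2.

Finally, take any initial function bounded by one for which $0$ is a $\lambda_0$-time. These functions form a set with nonempty interior. Iterating Claim 2 gives $|z(t)|\to\infty$. Since $x$ is bounded, $\min_ix_i(t)\to0$. This proves Theorem 5.1(ii). ∎

**Remark 5.1.** For $d=1$, the undelayed system (5.1) has a heteroclinic cycle $e_2\to e_3\to e_4\to e_2$, and $4g(e_2)+g(e_3)+4g(e_4)\le0$. So no vector $p>0$ makes $p\cdot g$ positive at all three equilibria. The permanence of this system therefore does not follow from (J), from (G), or from separate weight vectors on a Morse decomposition as in [7]. Theorem 5.1 also shows that the permanence of (1.2) can be lost by changing the time scale $d$ of one species.

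**Remark 5.2.** The necessity part of Theorem 3.1 uses time-dependent growth rates, which may change sign. Constant growth rates and suitable delays suffice to detect instability under the hypotheses of Theorem 4.1, and for the systems of this section. We do not know whether they suffice for generic unstable pairs when $n\ge4$.
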